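\documentclass[10pt]{llncs}
\usepackage{amsmath,amssymb}

\begin{document}

\title{On planar graphs that are not multi-interval pairwise compatibility graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An evolutionary tree gives rise to a graph if two species are joined whenever their
distance falls in a prescribed range. A graph is a \emph{$k$-interval pairwise
compatibility graph} ($k$-interval PCG) if its vertices are the leaves of a weighted tree
and its edges are the pairs whose distance lies in one of $k$ given intervals. Leaf powers
are the simplest examples. Some planar graphs need two intervals, and several planar
families are known to need no more. It has been open whether two intervals, or any fixed
number, suffice for all planar graphs.

We show that no fixed number suffices: for every $k$, we construct a planar graph that is
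not a $k$-interval PCG. The proof rests on a quantitative form of the relation between
alternating cycles and quartets in leaf powers. We also show that a constant number of
intervals does suffice for all series-parallel graphs.
\end{abstract}

\section{Introduction}

Evolutionary distances are rarely known precisely, and often one can only tell whether the
distance between two species lies in some range. This information is a graph on the
species, and one would like to know whether some tree explains it. When the range has the
form $[0,t]$, the graphs explained by a tree are the \emph{leaf powers}~\cite{NRT}. When it
is an arbitrary interval, they are the \emph{pairwise compatibility graphs} (PCGs), which
Kearney, Munro and Phillips introduced while studying the sampling of
phylogenies~\cite{KMP}. Ahmed and Rahman~\cite{AR} allowed a union of $k$ intervals, which
gives the \emph{$k$-interval PCGs}. Every graph is a $k$-interval PCG for some $k$, and the
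least such $k$ measures how far the graph is from being described by a single tree metric.

These classes have been studied extensively (see the surveys~\cite{CS,CMS}), and much of
the work concerns planar graphs. After the first non-PCG was found~\cite{YBR}, Durocher,
Mondal and Rahman gave a planar one~\cite{DMR}, and Baiocchi et al.\ showed that wheels on
at least nine vertices are not PCGs~\cite{BCMP}. On the positive side, grids are
PCGs~\cite{HPR}, and two intervals suffice for wheels and for a subclass of the
series-parallel graphs~\cite{AR}. Every planar graph is also the union of three PCGs, each
with its own tree~\cite{CLMS}.

Graphs that need many intervals are harder to find. Calamoneri, Lafond, Monti and
Sinaimeri~\cite{CLMS} proved that no fixed $k$ suffices for all graphs, or even for
bipartite graphs. More recently, Dupr\'e la Tour, Lafond and Ndiaye~\cite{DLN} showed that
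recognizing PCGs is NP-complete and studied a hierarchy of leaf powers with several
thresholds. Hakim and Bayzid~\cite{HB} used this hierarchy to show that $k$-interval PCGs
are not closed under complement. These results do not cover planar graphs. Counting cannot
help either, since there are only $2^{O(n)}$ unlabeled planar graphs on $n$ vertices, far
fewer than there are leaf powers. To our knowledge, no planar graph was known to need even
three intervals.

In this paper we show that planar graphs need arbitrarily many intervals. We start from an
idea of Lafond~\cite{Laf}. He observed that in a leaf power, an alternating cycle on four
vertices forces a quartet of the tree, and he built non-leaf powers by making the forced
quartets incompatible. With several intervals, the tree is allowed to violate these
quartets. We show that violations have a cost: if three edges violate them at the same
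place, and their ends are at almost the same distance from that place, then the interval
used by these edges must be short. We then design a planar graph that forces such
violations, and attach copies of it to the violating edges. Each round of attachment calls
for an interval strictly shorter than the previous one, so $k$ intervals eventually run
out. We also prove that the result does not extend to series-parallel graphs, for which a
constant number of intervals is enough.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:alt} derives the constraints that alternating cycles impose in the
presence of several intervals. Section~\ref{sec:planar} constructs the planar graphs, and
Section~\ref{sec:sp} treats series-parallel graphs.

\section{Preliminary notions}\label{sec:prelim}

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. Two subgraphs of a graph are
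\emph{anticomplete} if they are vertex-disjoint and no edge joins them.

A \emph{$k$-interval representation} of a graph $G$ consists of a tree $T$ with leaf set
$V(G)$ and nonnegative edge weights, together with at most $k$ disjoint closed bounded
intervals $I_1,I_2,\dots$, such that distinct vertices $u,v$ are adjacent if and only if
their distance $d(u,v)$ in $T$ lies in some $I_j$. A graph with such a representation is a
\emph{$k$-interval PCG}. Allowing zero weights only strengthens our lower bound, and the
trees of Section~\ref{sec:sp} have positive weights. In Sections~\ref{sec:alt}
and~\ref{sec:planar} we assume that $T$ has maximum degree $3$, which can be arranged by
inserting edges of weight zero. We speak of \emph{nodes} of $T$ and \emph{vertices} of $G$.

An edge $uv$ of $G$ has \emph{type} $j$ if $d(u,v)\in I_j$, and its \emph{width} is then
the length $|I_j|$. The following fact is immediate.

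\begin{proposition}\label{prop:between}
If $x\neq y$ and $d(x,y)$ lies between the distances of two edges of the same type, then
$xy$ is an edge.
\end{proposition}

Deleting an edge $e$ of $T$ splits $V(G)$ into two \emph{sides}. We call this a \emph{cut},
and an edge of $G$ \emph{crosses} it if its ends are on different sides. Let $z$ be an end
of $e$. For $u$ and $v$ on different sides,
\begin{equation}\label{eq:cut}
d(u,v)=d(u,z)+d(z,v).
\end{equation}
The \emph{spread} of a set $X$ contained in one side is
$\max_{x\in X}d(x,z)-\min_{x\in X}d(x,z)$. It does not change if $z$ is replaced by any
node that $e$ separates from $X$.

We use three standard facts.
\begin{itemize}
\item \emph{Sperner's lemma}~\cite{Spe}. Divide the boundary of a triangulated disc at
three vertices into paths $P_1,P_2,P_3$. If the vertices of the disc are colored with
$1,2,3$ so that $P_i$ avoids color $i$ for each $i$, then some face has all three colors.
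\item \emph{The sunflower lemma}~\cite{ER}. For all $s,t$ there is a number $N(s,t)$ such
that every sequence of at least $N(s,t)$ sets of size at most $s$ has $t$ terms whose
pairwise intersections all equal one set, the \emph{kernel}. The terms need not be distinct
sets.
\item If $3n$ leaves of a tree of maximum degree $3$ are marked, $n\geq1$, then some edge
has at least $n$ marked leaves on each side.
\end{itemize}

\section{Alternating cycles and quartets in $k$-interval PCGs}\label{sec:alt}

Throughout this section, $G$ is a graph with a fixed $k$-interval representation.

If $u_1v_1$ and $u_2v_2$ are anticomplete edges, then $(u_1,v_1,u_2,v_2)$ alternates
between edges and non-edges. Suppose that $T$ contains the quartet $u_1u_2|v_1v_2$, that
is, some cut separates $u_1,u_2$ from $v_1,v_2$. Then~\eqref{eq:cut} gives
\[
d(u_1,v_1)+d(u_2,v_2)=d(u_1,v_2)+d(u_2,v_1).
\]
This is impossible in a leaf power, where non-edges are longer than edges, and it is the
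reason behind the forced quartets of~\cite{Laf}. It is possible for us, because one of the
two non-edges may be too short and the other too long. We measure what this costs.

A \emph{bundle} is a family of pairwise anticomplete edges $u_iv_i$ that cross a common
cut, with all the $u_i$ on the same side. Its \emph{spread} is the spread of the $u_i$.

\begin{lemma}\label{lem:three}
Let $u_1v_1,u_2v_2,u_3v_3$ be a bundle of spread $\rho$ whose edges have the same type $j$.
Then $|I_j|<\rho$, and the spread of $\{v_1,v_2,v_3\}$ is less than $2\rho$.
\end{lemma}

\begin{proof}
Take $z$ as in~\eqref{eq:cut}, and number the edges so that
$d(u_1,z)\leq d(u_2,z)\leq d(u_3,z)$. Then $d(u_1,v_2)\leq d(u_2,v_2)\leq d(u_3,v_2)$, and
only the middle value lies in $I_j$. Hence $|I_j|<d(u_3,v_2)-d(u_1,v_2)=\rho$. Since
$d(v_i,z)=d(u_i,v_i)-d(u_i,z)$, the spread of the $v_i$ is at most $|I_j|+\rho<2\rho$.
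\qed
\end{proof}

Lemma~\ref{lem:three} is useful when the spread is small, and triangles provide a way to
make it small. Root $T$ at an internal node $o$, let $f(v)=d(o,v)$ be the \emph{depth} of
$v$, and fix $\varepsilon\geq0$. Two vertices are in the same \emph{branch} if they are
equal or their lowest common ancestor has depth greater than $\varepsilon$. This is an
equivalence relation. A branch consists of all the leaves below some node other than $o$,
so it is the side of a cut that faces away from $o$. For $x$ and $y$ in different branches,
\begin{equation}\label{eq:branch}
f(x)+f(y)-2\varepsilon\;\leq\;d(x,y)\;\leq\;f(x)+f(y).
\end{equation}
A \emph{junction} is a triangle of $G$ whose vertices lie in three different branches.

\begin{lemma}\label{lem:junction}
Let $u_iv_iw_i$, for $i\in[54k^3m]$, be pairwise anticomplete junctions. Then $m$ of the
depths $f(u_i)$ lie in an interval of length $4\varepsilon$.
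\end{lemma}

\begin{proof}
Color the branches with $1,2,3$ uniformly at random. The vertices $u_i,v_i,w_i$ receive the
colors $1,2,3$, in this order, with probability $1/27$. So for some coloring this happens
for at least $2k^3m$ indices. Among these, keep $2m$ indices for which the types of
$u_iv_i$, $u_iw_i$ and $v_iw_i$ do not depend on $i$. Now~\eqref{eq:branch} holds for any
two remaining vertices named by different letters, whatever their indices.

Suppose that three remaining indices, say $1,2,3$, satisfy $f(u_2)>f(u_1)+4\varepsilon$ and
$f(u_3)>f(u_2)+4\varepsilon$. Let $y$ stand for $v$ or $w$. By~\eqref{eq:branch},
$d(u_2,y_1)>d(u_1,y_1)$. As $u_2y_1$ is not an edge, Proposition~\ref{prop:between} gives
$d(u_2,y_1)>d(u_3,y_3)$. Therefore
\[
f(u_2)+f(y_1)>f(u_3)+f(y_3)-2\varepsilon,
\]
and so $f(y_1)>f(y_3)+2\varepsilon$. Using this for both $y=w$ and $y=v$, we get
from~\eqref{eq:branch} that
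\[
d(v_3,w_3)<d(v_3,w_1)<d(v_1,w_1).
\]
Thus $v_3w_1$ is an edge, a contradiction. It follows that two intervals of length
$4\varepsilon$ cover the $2m$ remaining depths $f(u_i)$, and one of them contains $m$.
\qed
\end{proof}

\section{Planar graphs that are not $k$-interval PCGs}\label{sec:planar}

Fix $k\geq1$, and put
\[
m=2k^2+1,\quad K=8k,\quad J=54k^3m,\quad r=3J,\quad h=(2kK^2+1)(r+1).
\]
For $W\geq0$, a \emph{$W$-bundle} is a bundle of $m$ edges with spread at most $W/2$. We
first build a planar graph in which edges of width at most $W$ force a $W$-bundle.

Take a rooted plane tree whose root has level $h$, whose leaves all have level $0$, and in
which every vertex of level $i\geq1$ has $N_i$ children. The \emph{cell} of a vertex
consists of the vertex and its descendants. The numbers $N_1,\dots,N_h$ are chosen in this
order. If a cell of level $i-1$ has $s_i-1$ vertices, we set
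\[
t_i=(2Km+J)s_i,\qquad N_i=\max\{6J,\;N(s_i,3t_i)\}.
\]
Whenever $y'$ is the vertex immediately to the right of $y$ in its level, add the edge
$yy'$. If the level is positive, also join $y$ to the first child of $y'$. The result $Z$
is a triangulated disc in which every level induces a path. The path formed by level $0$ is
the \emph{rim}. Levels that differ by at least $2$ are anticomplete, and so are the cells
of two siblings that are not consecutive.

The \emph{cone} is obtained from $Z$ by adding an \emph{apex} adjacent to every rim vertex.
The new edges are its \emph{spokes}. The cone is planar, since the rim lies on the boundary
of $Z$.

\begin{lemma}\label{lem:cone}
Let $G$ be a graph with a $k$-interval representation, and suppose that $G$ contains an
induced cone whose spokes all have width at most $W$. Then this cone contains a $W$-bundle.
\end{lemma}

\begin{proof}
Suppose that it does not, and put $\varepsilon=W/8$. Let $p$ be the apex, and write
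$\delta(x)=d(p,x)$. The values of $\delta$ on the rim are covered by $K$ intervals of
length $\varepsilon$. Assign to each rim vertex one of these intervals that contains its
value, and call it the \emph{class} of the vertex. Root $T$ at $p$. For a vertex $y$ of $Z$
of positive level, let $z(y)$ be the lowest common ancestor in $T$ of the rim vertices in
the cell of $y$, and let $D(y)=d(p,z(y))$.

\medskip\noindent
\emph{Claim 1. There is a vertex $y^*$ of level at least $r+1$ such that
$D(y)\leq D(y^*)+\varepsilon$ for every descendant $y$ at most $r$ levels below $y^*$.}

\smallskip
Suppose not. Let $y_0$ be the root of $Z$. For $i=0,\dots,2kK^2$, let $y_i'$ be a
descendant of $y_i$, at most $r$ levels below it, with $D(y_i')>D(y_i)+\varepsilon$, and
let $y_{i+1}$ be the second child of $y_i'$. The choice of $h$ ensures that each of
$y_0,\dots,y_{2kK^2}$ has level at least $r+1$. Note that $D(y_j)>D(y_i)+\varepsilon$ for
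$i<j\leq 2kK^2$.

The rim vertices in the cell of $y_i'$ all lie below one child of $z(y_i)$, whereas those
in the cell of $y_i$ do not. The latter form a path, so this path has an edge $b_ic_i$ with
$c_i$ below that child and $b_i$ not below it. For $j\geq i$, the lowest common ancestor of
$b_i$ and $c_j$ is $z(y_i)$, and hence
\[
d(b_i,c_j)=\delta(b_i)+\delta(c_j)-2D(y_i).
\]
If $j>i$, then $b_i$ and $c_j$ are distinct and non-adjacent. Indeed, $b_i$ is outside the
cell of $y_i'$, while $c_j$ is in the cell of $y_{i+1}$, which is neither the first nor the
last child of $y_i'$.

Among our $2kK^2+1$ indices, three indices $i<j<l$ agree on the class of $b$, the class of
$c$ and the type of $bc$. The displayed formula then gives
$d(b_i,c_i)>d(b_j,c_l)>d(b_l,c_l)$. By Proposition~\ref{prop:between}, $b_jc_l$ is an edge,
a contradiction. This proves Claim~1.

\medskip
Now root $T$ at $o=z(y^*)$, and define depths, branches and junctions from $o$ and
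$\varepsilon$ as in Section~\ref{sec:alt}. From here on we stay in the cell of $y^*$. Its
rim vertices have depth $f(x)=\delta(x)-D(y^*)$. By Claim~1, if $y$ is at most $r$ levels
below $y^*$, then the rim vertices in the cell of $y$ do not all lie in one branch.

Consider pairwise anticomplete edges $u_iv_i$ in this cell that cross a common cut, with
the $u_i$ on the side facing away from $o$. Since there is no $W$-bundle and
$4\varepsilon=W/2$, the following hold.
\begin{enumerate}
\item[(A)] If the $u_i$ are rim vertices, there are fewer than $Km$ such edges. Otherwise,
$m$ of the $u_i$ would have the same class.
\item[(B)] If the $u_i$ lie in pairwise anticomplete junctions, there are fewer than $J$
such edges. This follows from Lemma~\ref{lem:junction}.
\end{enumerate}

\noindent
\emph{Claim 2. Every descendant $y$ that is $1$ to $r-1$ levels below $y^*$ forms a
junction with two of its children.}

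\smallskip
Let $i$ be the level of $y$, write $s=s_i$ and $t=t_i$, and let $C_1,\dots,C_{N_i}$ be the
cells of the children of $y$, from left to right.

First, each branch $B$ contains rim vertices from fewer than $2Km$ of these cells.
Otherwise, we could pick $Km$ such cells, no two of them consecutive. Each also has a rim
vertex outside $B$, and hence a rim edge with exactly one end in $B$. This contradicts~(A).

Let $\mathcal B_a$ be the set of branches that meet $C_a\cup\{y\}$, so that
$|\mathcal B_a|\leq s$. By the sunflower lemma, there are indices $a_1<\dots<a_{3t}$ whose
sets $\mathcal B_{a_j}$ pairwise intersect in the same kernel $\mathcal K$. The kernel has
at most $s$ elements and contains the branch of $y$. For $g\in[t]$, let $Q_g$ be the
subgraph induced by $y$ and all cells $C_a$ with $a_{3g-2}\leq a\leq a_{3g-1}$. The graphs
$Q_g-y$ are pairwise anticomplete. By the previous paragraph, at most $2Kms$ of the $Q_g$
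have a rim vertex in a branch of $\mathcal K$. Discard them, so that at least $Js$ remain.

Each remaining $Q_g$ is a triangulated disc bounded by three paths. The left path runs from
$y$ down the leftmost vertices of $C_{a_{3g-2}}$, the right path runs from $y$ down the
rightmost vertices of $C_{a_{3g-1}}$, and the bottom path is part of the rim. Give a vertex
color $1$ if its branch is in $\mathcal K$, color $2$ if its branch is in
$\mathcal B_{a_{3g-2}}\setminus\mathcal K$, and color $3$ otherwise. The bottom path avoids
color $1$, the right path avoids color $2$, and the left path avoids color $3$. By
Sperner's lemma, $Q_g$ has a face with all three colors. This face is a junction with one
vertex in a branch of $\mathcal K$.

If one of these faces contains $y$, then its other vertices are children of $y$ and we are
done. Otherwise they are pairwise anticomplete, and $J$ of them have a vertex in the same
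branch $B\in\mathcal K$. Each of these $J$ junctions has an edge leaving $B$ at that
vertex, contrary to~(B). This proves Claim~2.

\medskip
We finish with the rows-and-columns argument that is standard for grids (see
e.g.~\cite{Vat}). For $g\in[r-1]$, \emph{row} $g$ is the path formed by the descendants
exactly $g$ levels below $y^*$. Choose $3J$ children of $y^*$, no two of them consecutive.
From each, repeatedly pass to the first child until row $r-1$ is reached, and call the
resulting path a \emph{column}. Take a cut that has at least $J$ of the chosen children on
each side.

Suppose that $J$ columns contain a crossing edge. Each such edge lies in the cell of the
corresponding child of $y^*$, and so do the junctions that Claim~2 provides at its ends.
These cells are pairwise anticomplete, which contradicts~(B).

So fewer than $J$ columns contain a crossing edge, and each side contains an entire column.
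Every row meets both of these columns, and thus contains a crossing edge. Take one such
edge in each of the rows $1,4,\dots,3J-2$. The junctions at the ends of the edge in row $g$
lie in the levels $g$ and $g+1$ below $y^*$. Hence these $J$ edges are pairwise
anticomplete, as are junctions taken from different edges. This again contradicts~(B).
\qed
\end{proof}

Next we attach cones to a crossing edge. Let $c_1,\dots,c_n$ be the rim of the cone, in
order. To \emph{attach a cone along} an ordered pair $(a,b)$ of adjacent vertices, add a new
copy of the cone, identify its apex with $a$, and add the edge $bc_1$. Writing $c_0=b$, we
obtain a path $c_0c_1\dots c_n$ in the neighborhood of $a$. This operation glues two planar
graphs along an edge, so it preserves planarity. It adds no edge between old vertices.

The \emph{gadget} $F(u,v)$ is built from an edge $uv$ in two steps. First attach $4k^2m$
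cones along $(u,v)$. Then, for each of these cones and each $i\in[n]$, attach a further
cone along $(c_{i-1},c_i)$. The vertices added with one cone of the first step and with the
$n$ cones attached to it form an \emph{arm}. Different arms are anticomplete.

Given a cut crossed by $uv$, a \emph{crossing walk} of $F(u,v)$ is a walk $u,x,y$ in
$F(u,v)$ whose two edges cross the cut. We allow $y=u$, so that $u,v,u$ is a crossing walk.

\begin{lemma}\label{lem:gadget}
Let $G$ be a graph with a $k$-interval representation that contains $F(u,v)$ as an induced
subgraph. Suppose that $uv$ crosses a cut, and that all edges of all crossing walks have
width at most $W$. Then $F(u,v)$ contains a $W$-bundle.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cone}, we may assume that each cone of $F(u,v)$ has a spoke of width
greater than $W$.

Fix an arm, and let $v=c_0,c_1,\dots,c_n$ be the path of its first cone. If all the $c_i$
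were on the side of $v$, every spoke of this cone would be in a crossing walk $u,c_i,u$. So
there is a least $i\geq1$ with $c_i$ on the side of $u$. Put $x=c_{i-1}$, and note that
$ux$ is a crossing edge.

Let $c_i=c_0',c_1',\dots,c_n'$ be the path of the cone attached along $(x,c_i)$. If all the
$c_j'$ were on the side of $u$, every spoke of this cone would be in a crossing walk
$u,x,c_j'$. So there is a least $j\geq1$ with $c_j'$ on the side of $v$. Put $y=c_{j-1}'$.
Then $yc_j'$ is a crossing edge with both ends in the arm, and $u,x,y$ is a crossing walk.
By~\eqref{eq:cut},
\[
d(y,z)=d(u,z)-d(u,x)+d(x,y).
\]
Once the types of $ux$ and $xy$ are given, this value is confined to an interval of length
$2W$. It therefore lies in one of $4k^2$ intervals of length $W/2$ that do not depend on
the arm. As there are $4k^2m$ arms, the edges $yc_j'$ of some $m$ arms form a $W$-bundle.
\qed
\end{proof}

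We can now define our graphs. Let $G_0$ be the cone. Obtain $G_{i+1}$ from $G_i$ by
building the gadget $F(u,v)$ on every ordered pair $(u,v)$ of adjacent vertices of $G_i$.
Each $G_i$ is planar and is an induced subgraph of $G_{i+1}$.

\begin{theorem}\label{thm:main}
For every $k\geq1$, the planar graph $G_k$ is not a $k$-interval PCG.
\end{theorem}

\begin{proof}
Suppose that $G_k$ has a $k$-interval representation. We find numbers $W_0>W_1>\dots>W_k$,
each the length of one of the intervals, such that $G_i$ contains a $W_i$-bundle. This is
absurd, since there are at most $k$ intervals.

Let $W_0$ be the largest length of an interval. By Lemma~\ref{lem:cone}, $G_0$ contains a
$W_0$-bundle. Now let $i<k$, and let $u_av_a$, for $a\in[m]$, be a bundle in $G_i$ of
spread $\rho\leq W_i/2$. The gadgets $F(u_a,v_a)$ of $G_{i+1}$ are pairwise anticomplete.
We consider crossing walks with respect to the cut of this bundle.

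We claim that in one of these gadgets, all edges of all crossing walks have width less than
$W_i$. If not, choose in each gadget a crossing walk $u_a,x_a,y_a$ that has an edge of
width at least $W_i$. Since $m=2k^2+1$, three of these walks have the same ordered pair of
types. Their first edges $u_ax_a$ form a bundle of spread at most $\rho$. By
Lemma~\ref{lem:three}, these edges have width less than $\rho$, and the three vertices
$x_a$ have spread less than $2\rho$. So the second edges $x_ay_a$ form a bundle of spread
less than $2\rho$, and by Lemma~\ref{lem:three} again they have width less than $2\rho$.
Both widths are less than $W_i$, a contradiction.

Take a gadget as in the claim, and let $W_{i+1}<W_i$ be the largest width of an edge in one
of its crossing walks. By Lemma~\ref{lem:gadget}, this gadget contains a $W_{i+1}$-bundle.
\qed
\end{proof}

Every planar graph is the union of three forests, and forests are leaf powers. Thus
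Theorem~\ref{thm:main} also shows that no number of intervals on one tree can replace three
trees with one threshold each.

\section{Representing series-parallel graphs with few intervals}\label{sec:sp}

We now show that the graphs of Theorem~\ref{thm:main} cannot be chosen outerplanar, or even
series-parallel. A \emph{$2$-tree} is built from an edge by repeatedly adding a vertex
adjacent to both ends of an existing edge. Every graph of treewidth at most $2$ with at
least two vertices is a spanning subgraph of a $2$-tree. The partition used below is a
special case of the tree-partitions of Dujmovi\'c, Morin and Wood~\cite{DMW}.

\begin{theorem}\label{thm:sp}
There is a constant $k_0$ such that every graph of treewidth at most $2$ is a
$k_0$-interval PCG.
\end{theorem}

\begin{proof}
Let $G$ be a spanning subgraph of a $2$-tree $H$ on $n\geq2$ vertices. We partition $V(H)$
into \emph{bags} with the following properties.
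\begin{itemize}
\item Each bag induces a rooted tree in $H$, and the bags themselves form a rooted tree.
\item Each non-root bag has an \emph{anchor}, which is an edge inside its parent bag.
\item Each edge of $H$ lies inside a bag or joins a bag to an end of its anchor.
\end{itemize}
The initial edge of $H$ is the root bag. Suppose that $w$ is added on an edge $e$. If $e$
lies inside a bag, then $\{w\}$ becomes a child of that bag, with anchor $e$. Otherwise $e$
joins a vertex $v$ of some bag to an end of its anchor, and we add $w$ to this bag as a
child of $v$. The three properties are preserved.

The \emph{rank} of a bag, and of its vertices, is its depth in the tree of bags. Let
$\lambda(v)$ be the depth of $v$ inside its own bag, and put $\sigma_i=(2n)^{-i-1}$. For
each bag of rank $i$, take a copy of its tree with all weights equal to $\sigma_i$. Attach
each vertex $v$ of the bag, as a leaf, to its copy $\hat v$ by an edge of weight
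$-\sigma_i/2$. These negative weights will be corrected at the end. If a bag of rank $i+1$
has anchor $ab$, where $a$ is the parent of $b$, join the copy of its root to $\hat b$ by an
edge of weight $2-\sigma_i$. Write $\operatorname{dist}$ for the unweighted distance inside
a bag. There are three kinds of pairs.
\begin{enumerate}
\item If $u$ and $v$ are in the same bag, of rank $i$, then
$d(u,v)=\sigma_i(\operatorname{dist}(u,v)-1)$. This is $0$ exactly when $uv\in E(H)$.
\item If $v$ is in a bag with anchor $ab$, and $u$ is in the parent bag, of rank $i$, then
\[
d(u,v)=2+\sigma_i\bigl(\operatorname{dist}(u,b)-\tfrac32\bigr)
+\sigma_{i+1}\bigl(\lambda(v)-\tfrac12\bigr).
\]
The last term has absolute value less than $\sigma_i/2$. So $d(u,v)>1$, and $d(u,v)\leq2$
exactly when $u$ is $a$, $b$ or a child of $b$.
\item In all other cases the path uses two edges between bags, and
$d(u,v)\geq4-3\sigma_0>2$.
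\end{enumerate}

Color each vertex $v$ with four pieces of information: its rank modulo $3$; $\lambda(v)$
modulo $3$; a mark, present if $v$ is adjacent in $G$ to its parent inside its bag; and the
set $S(v)$ of residues $\lambda(u)\bmod3$ over its $G$-neighbors $u$ in the parent bag.
There are at most $3\cdot3\cdot2\cdot8=144$ colors. All congruences below are modulo $3$.

If $u$ and $v$ have congruent ranks, they form a pair of the first or third kind. They are
adjacent in $G$ if and only if $d(u,v)=0$ and, possibly after exchanging them, $v$ is marked
and $\lambda(v)\equiv\lambda(u)+1$. Otherwise, we may assume that the rank of $v$ is
congruent to the rank of $u$ plus one, and the pair is of the second or third kind. Then
$u$ and $v$ are adjacent in $G$ if and only if $d(u,v)\in[1,2]$ and
$\lambda(u)\bmod3\in S(v)$, because the residue of $\lambda$ distinguishes between $a$, $b$
and the children of $b$. So for each pair of colors, adjacency is decided by whether
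$d(u,v)$ lies in a single, possibly empty, closed subinterval of $[0,2]$.

Finally, choose $R>2$ larger than all distances. Number the colors from $1$ to $144$, and
add $2^cR$ to the weight of the leaf edge of every vertex of color $c$. All weights are now
positive. Distances between colors $c$ and $c'$ lie in
$[(2^c+2^{c'})R,\,(2^c+2^{c'}+1)R)$, and these ranges are disjoint for different unordered
pairs of colors. Shifting the interval of each pair by $(2^c+2^{c'})R$ gives a
representation of $G$ with at most $k_0=\binom{145}{2}$ intervals.
\qed
\end{proof}

\section{Conclusion}

We have shown that planar graphs are not $k$-interval PCGs for any fixed $k$, whereas
series-parallel graphs are. Several questions remain. The treewidth of $G_k$ grows with
$k$, and we do not know whether graphs of treewidth $3$ already need arbitrarily many
intervals. Our construction also depends on vertices of very large degree, so the case of
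planar graphs of bounded degree is open.

We made no attempt to optimize the size of $G_k$ or the constant $k_0$. It would be
interesting to find a small planar graph that needs three intervals, to decide whether two
intervals suffice for series-parallel graphs, and to determine how many intervals a planar
graph on $n$ vertices can require.

\end{document}
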